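# Non-Reciprocity Changes the Critical Dynamics of U(n) Vector Fields near Two Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two non-reciprocally coupled $n$-vector fields with $U(n)$ symmetry order into an oscillating state. Near four dimensions, this transition is known to belong to the equilibrium Model A class for every $n$. We show that the conclusion is reversed near two dimensions. In $d=2+\varepsilon$, we derive the complete one-loop renormalization group (RG) flow of the nine couplings allowed by the symmetry, at arbitrary non-reciprocity. For every $n\ge2$, the Model A fixed point has exactly one relevant non-reciprocal direction, whose exponent we obtain in closed form. For strong non-reciprocity at any $n\geq 2$, and for arbitrarily weak non-reciprocity at large $n$, we prove that the critical one-loop trajectory ends at a Kardar-Parisi-Zhang roughening point. There the order parameter vanishes while a bilinear in the fields stays ordered. We also find a second attractive family of one-loop fixed points, with emergent Galilean invariance.

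---

Non-reciprocal interactions can drive two ordering fields into a "run-and-chase" state that has no equilibrium counterpart [1]. The onset of this state can nevertheless look thermal. For two scalar fields, RG studies [2–4] place it in the Model A class of Hohenberg and Halperin [5]. Sezik [6] recently extended this result to two $n$-component fields with $U(n)$ symmetry, finding to lowest order in $4-d$ that non-reciprocity is irrelevant for all $n$. The non-equilibrium fixed points found in the same expansion [7,8] require couplings that break $U(n)$. This suggests that $U(n)$ symmetry might protect equilibrium criticality.

The ordered phase suggests otherwise. The phase of the oscillation obeys the Kardar-Parisi-Zhang (KPZ) equation [9–11], whose nonlinearity is marginal in $d=2$. Ertaş and Kardar [12] coupled a KPZ field to further soft modes. Zelle *et al.* [13] constructed non-equilibrium sigma models for $O(N)\times SO(2)$ time crystals and renormalized them with the curvature of the order-parameter manifold neglected. That curvature is what produces the equilibrium critical point in $d=2+\varepsilon$ [14,15]. Ref. [13] names its interplay with the KPZ couplings in this expansion as an open problem.

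In this Letter, we treat both effects together for the model of Ref. [6]. We find that non-reciprocity destabilizes Model A for every $n\ge2$, with no symmetry-breaking coupling added. We then identify the critical points that replace it. All results are at leading order in $\varepsilon=d-2$, and the derivations are in the Supplementary Material (SM).

*Model —* We combine the fields $\boldsymbol\phi_1,\boldsymbol\phi_2\in\mathbb R^n$ into $\psi=(\boldsymbol\phi_1+i\boldsymbol\phi_2)/\sqrt2$. With the diffusion constant set to one, the model of Ref. [6] reads

$$
\dot\psi=-\big[r+ir'-(1+iw_D)\nabla^2+g(1+iw_u)\,\psi^\dagger\psi\big]\psi+\sqrt{2\Gamma}\,\Xi , \tag{1}
$$

where $g>0$ and $\Xi$ is complex white noise. A rotating frame removes $r'$, so the non-reciprocity is measured by $w_u$ and $w_D$. For $w_u=w_D$ the steady state is thermal [16]. We assume $1+w_uw_D>0$, so that the uniform oscillation is linearly stable, and write $p=n-1\ge1$.

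*Goldstone Theory —* Near two dimensions the transition occurs at noise of order $\varepsilon$, so only the direction $\zeta=\psi/|\psi|$ is soft. Define

$$
A_\alpha=-i\zeta^\dagger\partial_\alpha\zeta,\qquad v_\alpha=\mathcal D_\alpha\zeta,\qquad \mathcal D_\alpha=(1-\zeta\zeta^\dagger)(\partial_\alpha-iA_\alpha),
$$

where $\alpha$ is time or a spatial index $\mu$, and dots denote sums over $\mu$. Here $A_\alpha$ is the gradient of the phase, and $v_\alpha$ is the gradient of the orientation in $\mathbb{CP}^{n-1}$. The most general isotropic $U(n)$-invariant dynamics with two gradients is

$$
A_t=D\,\nabla\!\cdot\!A+aA^2+b|v|^2+\xi_0, \tag{2a}
$$

$$
v_t=K\,\mathcal D\!\cdot\!v+2k\,A\!\cdot\!v+\xi . \tag{2b}
$$

The couplings $D,a,b$ are real, while $K=K_1+iK_2$ and $k$ are complex. The white noise $\xi_0$ has strength $2DS$, and each real component of $\xi\perp\zeta$ has strength $2K_1T$. Thus $S$ and $T$ are the temperatures of the phase and of the orientation. Equations (2) are the $U(n)$ analogue of the sigma models of Ref. [13].

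Eliminating the amplitude from Eq. (1) gives the bare values

$$
\begin{gathered}
D=1+w_uw_D,\qquad K=1+iw_D,\qquad k=iK,\\
a=b=w_u-w_D,\qquad DS=(1+w_u^2)\,T,
\end{gathered} \tag{3}
$$

with $T\propto\Gamma$. We follow two order parameters, $\langle\zeta\rangle$ and the bilinear $Q=\langle\zeta\zeta^\dagger\rangle-\mathbb 1/n$, which is insensitive to the phase.

*RG analysis —* It is convenient to define $\kappa=\operatorname{Im}k$ and

$$
\hat\kappa=\frac{\kappa}{K_1},\quad B=\frac{b+K_2}{K_1},\quad c=b+iD,\quad \Sigma=K+D,\quad Y=\frac{kS-\bar cT}{\Sigma}.
$$

We rescale lengths by $e^{l}$ and times by $e^{2l}$, and absorb a factor $1/2\pi$ into $S$ and $T$. The one-loop flow is

$$
\begin{aligned}
\partial_lD&=2pT\hat\kappa\,(K_1+K_2B-D),\\
\partial_lK&=\frac{2k}{\Sigma}(D-K)(Y-2iT),\\
\partial_la&=4pT\hat\kappa\,(\operatorname{Re}k+B\kappa-a),\\
\partial_lb&=2\operatorname{Re}\big[(B+i)k(\bar Y+2iT)\big]+a\Big[4T-4\operatorname{Im}Y-\frac2D\operatorname{Re}(cY)\Big],\\
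\partial_lk&=2nT\hat\kappa\,(iK-k)+\frac{2k}{\Sigma}\big[(a-k)(Y-2iT)+iT\hat\kappa\bar c\big],\\
\partial_l(DS)&=-\varepsilon DS+\frac{a^2S^2}{D}+2p(1+B^2)K_1T^2,\\
\partial_l(K_1T)&=K_1T\Big[-\varepsilon+2nT-8T\operatorname{Im}\frac k\Sigma\Big]+\frac{4|k|^2(K_1+D)}{|\Sigma|^2}ST .
\end{aligned} \tag{4}
$$

No expansion in the non-reciprocity has been made. We quote fixed points in time units with $D=1$. As in Ref. [6], $\eta'$ is defined by the equal-time decay $\langle\psi^\dagger(\mathbf x)\psi(\mathbf 0)\rangle\sim|\mathbf x|^{-(d-2+\eta')}$.

Our first result concerns the $O(2n)$ Model A fixed point, located at $K=1$, $k=i$, $a=b=0$ and $S=T=\varepsilon/2p$. Besides the temperature, it has exactly one relevant perturbation for every $n\ge2$. The corresponding scaling field is proportional to $w_u-w_D$ at linear order, and it grows as $e^{yl}$ with

$$
\boxed{\;y=\frac{\sqrt{16n^2-8n-7}-4n+5}{8(n-1)}\,\varepsilon+O(\varepsilon^2)>0\;} \tag{5}
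$$

For coupled XY fields $y\simeq0.425\,\varepsilon$, and for coupled Heisenberg fields $y\simeq0.227\,\varepsilon$. Model A scaling therefore fails beyond a length of order $|w_u-w_D|^{-1/y}$.

Our second result is the destination of the flow. Let $w_D=0$, and suppose that either

- $|w_u|\ge2$ and $n\ge2$, or
- $w_u\neq0$ and $n\ge n_0$, where $n_0$ is a constant independent of $w_u$.

Then there is a critical bare noise $T_c\propto\varepsilon$ at which the solution of Eqs. (4) satisfies

$$
T\to0,\qquad bT\to0,\qquad k\to0,\qquad a\to a_*,\qquad S\to\varepsilon/a_*^2, \tag{6}
$$

with $\max(2,|w_u|)\le|a_*|<\infty$. This behavior is stable within the critical surface of the full coupling space, so it persists at small $w_D$.

In the limit (6) the orientation decouples, and the phase sits at the roughening transition of the KPZ equation. The exponents are

$$
z=2,\qquad \nu=\frac1\varepsilon,\qquad \eta'=-\Big(1-\frac1{a_*^2}\Big)\varepsilon,\qquad \beta=\frac1{2a_*^2}, \tag{7}
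$$

where $|\langle\psi\rangle|\sim(T_c-T)^\beta$. For the KPZ transition, these values of $z$ and $\nu$ are known to hold to all orders in perturbation theory [17,18].

This transition differs from Model A in three observable ways:

- The exponent $\eta'$ is negative, whereas Model A has $\eta'=\varepsilon/2p>0$.
- The exponent $\beta$ depends on the non-reciprocity and is at most $1/8$, whereas Model A has $\beta=(2n-1)/4p>1/2$.
- The bilinear $Q$ remains nonzero at $T_c$, whereas in Model A it vanishes together with $\langle\psi\rangle$.

Our third result is a second family of critical points. For $K=D$ and $S,T>0$, the only fixed points other than Model A are

$$
k=a,\qquad T=\frac{\varepsilon}{2(\gamma+n)},\qquad \frac ST=\frac{2p(1+b^2)}{\gamma+2n}, \tag{8}
$$

where $a$ and $b$ are arbitrary and $\gamma=a^2S/T$ is the non-negative root of $\gamma(\gamma+2n)=2pa^2(1+b^2)$. At $k=a$, Eqs. (2) acquire the Galilean symmetry

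$$
\zeta(\mathbf x,t)\to e^{i(\mathbf q\cdot\mathbf x+aq^2t)}\zeta(\mathbf x+2a\mathbf qt,t).
$$

The family (8) attracts all nearby critical trajectories when $\gamma>\max(ab,\,4n+3ab)$. This holds, for example, if $b=0$ and $a^2>12n^2/p$. At these points both order parameters vanish, with $z=2$, $\nu=1/\varepsilon$ and $\eta'=S+2pT-\varepsilon$. The couplings $a$ and $b$ are marginal at one loop and may drift at the next order.

*Conclusions & outlook —* We have shown that $U(n)$ symmetry does not protect equilibrium criticality. The equation that thermalizes near four dimensions [6] flows away from Model A near two, for every $n\ge2$. If the Model A exponents vary continuously with $d$, the leading non-reciprocal exponent must change sign at a dimension between two and four.

Our expansion does not determine on which side of that dimension $d=3$ lies. For $n<n_0$ and weak non-reciprocity, we have established the instability but not the endpoint of the flow, and we have not estimated $n_0$. The phase above $T_c$ is strongly coupled, and whether $Q$ survives there requires non-perturbative methods. Measuring $Q$ at the point where $\langle\psi\rangle$ vanishes would be a direct test of Eq. (6).

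---

# Supplementary Material

## I. Elimination of the Amplitude

In this section, we derive Eq. (3). For $r<0$, set $\rho_0=-r/g$ and $\Lambda=g(|\psi|^2-\rho_0)$. At long wavelengths the massive field $\Lambda$ acts as a Lagrange multiplier. In the rotating frame,

$$
\dot\zeta=(1+iw_D)\nabla^2\zeta-(1+iw_u)\Lambda\zeta+\Xi',
$$

where each real component of $\Xi'$ has strength $2T=\Gamma/\rho_0$. We use the decomposition

$$
\nabla^2\zeta=(i\nabla\!\cdot\!A-A^2-|v|^2)\,\zeta+\mathcal D\!\cdot\!v+2iA\!\cdot\!v .
$$

The part orthogonal to $\zeta$ gives Eq. (2b) with $k=iK$. The real part of the component along $\zeta$ gives

$$
\Lambda=-A^2-|v|^2-w_D\nabla\!\cdot\!A+\operatorname{Re}\zeta^\dagger\Xi' .
$$

Inserting this into the imaginary part gives Eq. (2a), with $\xi_0=\operatorname{Im}\zeta^\dagger\Xi'-w_u\operatorname{Re}\zeta^\dagger\Xi'$ and the couplings (3). Amplitude loops correct these initial values at relative order $T=O(\varepsilon)$.

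## II. Renormalization Group Procedure

### A. Field Theory

We use the covariant background-field expansion [19]. Let $\zeta$ be a slow background, and write the full field as

$$
e^{i\theta}\Big(\zeta\cos|u|+u\,\frac{\sin|u|}{|u|}\Big),\qquad \zeta^\dagger u=0 . \tag{S1}
$$

Define $\omega(u,v)=\operatorname{Im}u^\dagger v$. The derivative $\mathcal D$ is the Levi-Civita connection of $\mathbb{CP}^{n-1}$, whose curvature is covariantly constant:

$$
R(u,v)w=u\,(v^\dagger w)-v\,(u^\dagger w)-2i\,\omega(u,v)\,w .
$$

We transport tangent vectors back to $\zeta$ along the geodesic. This transport is unitary, so it does not affect $K$, $k$ or the noise. To second order in $\theta$ and $u$,

$$
\begin{aligned}
A_\alpha&\to A_\alpha+\vartheta_\alpha+\omega(u,\mathcal D_\alpha u),\\
v_\alpha&\to v_\alpha+\mathcal D_\alpha u+\tfrac12R(u,v_\alpha)u,\\
\mathcal D\!\cdot\!v&\to\mathcal D\!\cdot\!v+\mathcal D^2u+R(u,v_\mu)v_\mu+\tfrac12U,
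\end{aligned}
$$

where

$$
\begin{aligned}
\vartheta_\alpha&=\partial_\alpha\theta+2\omega(u,v_\alpha),\\
U&=R(u,\mathcal D_\mu u)v_\mu+2R(u,v_\mu)\mathcal D_\mu u+\mathcal D_\mu[R(u,v_\mu)u].
\end{aligned}
$$

The first-order terms of Eqs. (2) govern the fluctuations:

$$
(\partial_t-D\nabla^2)\theta=F_0+\xi_0,\qquad(\mathcal D_t-K\mathcal D^2)u=F+\xi, \tag{S2}
$$

with

$$
\begin{aligned}
F_0&=2aA\!\cdot\!\nabla\theta+2\operatorname{Re}(c\,v_\mu^\dagger\mathcal D_\mu u)+2\omega(u,G),\\
G&=D\,\mathcal D\!\cdot\!v-v_t+2aA\!\cdot\!v,\\
F&=KR(u,v_\mu)v_\mu+2k\,(A\!\cdot\!\mathcal Du+\vartheta\!\cdot\!v).
\end{aligned}
$$

The second-order terms add the following to the right-hand sides of Eqs. (2a) and (2b), respectively:

$$
\begin{aligned}
\mathcal N_0&=D\,\nabla\!\cdot\!\omega(u,\mathcal Du)-\omega(u,\mathcal D_tu)+a\big[\vartheta^2+2A\!\cdot\!\omega(u,\mathcal Du)\big]\\
&\quad+b\big[|\mathcal Du|^2+\operatorname{Re}v_\mu^\dagger R(u,v_\mu)u\big],\\
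\mathcal N&=-\tfrac12R(u,v_t)u+\tfrac K2U\\
&\quad+2k\big[\tfrac12A_\mu R(u,v_\mu)u+\omega(u,\mathcal D_\mu u)v_\mu+\vartheta\!\cdot\!\mathcal Du\big].
\end{aligned} \tag{S3}
$$

### B. Renormalization Scheme

At one loop, we average Eqs. (S3) over the Gaussian process (S2). The means renormalize the drift, and the zero-frequency variances renormalize the noise. We evaluate the loops in $d=2$ and keep the coefficient of the logarithm

$$
L=\int\frac{d^2q}{(2\pi)^2q^2}=\frac{dl}{2\pi}.
$$

By symmetry, power divergences only shift the rotation frequency. Rescaling supplies the terms $-\varepsilon S$ and $-\varepsilon T$.

Only the covariances to first order in background gradients are needed. At this order the connection can be gauged away locally. Stationarity of Eqs. (S2) gives $\langle|\theta_q|^2\rangle=S/q^2$ and

$$
(K_1q^2+2\kappa A\!\cdot\!q)\langle u_qu_q^\dagger\rangle=2K_1T,\qquad
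\Sigma q^2\langle u_q\theta_q^*\rangle=\frac{2i(kS-\bar cT)\,q\!\cdot\!v}{q^2}.
$$

Let $f$ run over a real orthonormal basis of the $2p$-dimensional space orthogonal to $\zeta$. Integrating over $q$, we obtain for any real-bilinear map $\mathcal F$

$$
\begin{gathered}
\langle\mathcal F(u,u)\rangle=TL\sum_f\mathcal F(f,f),\qquad
\langle\mathcal F(u,\mathcal D_\mu u)\rangle=-\hat\kappa A_\mu TL\sum_f\mathcal F(f,if),\\
\langle\theta^2\rangle=SL,\qquad
\langle u\,\partial_\mu\theta\rangle=-\langle\theta\,\mathcal D_\mu u\rangle=YLv_\mu .
\end{gathered} \tag{S4}
$$

The required sums follow from the explicit curvature:

$$
\begin{gathered}
\sum_f\omega(f,v)f=-iv,\qquad\sum_fR(f,v)f=-2nv,\\
\sum_fR(f,if)v=-4inv,\qquad\sum_ff^\dagger R(f,v)v=2n|v|^2 .
\end{gathered}
$$

The logarithmic parts of $\langle\theta^2\rangle$ and $\langle|u|^2\rangle$ are constant, and $\langle\theta u\rangle$ has none. The equations of motion of these three products therefore determine all averages containing two derivatives.

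### C. Loop Calculation

We begin with the drift of the phase. Equations (S4) give

$$
j_\mu\equiv\langle\omega(u,\mathcal D_\mu u)\rangle=-2pT\hat\kappa LA_\mu .
$$

Multiplying the equation for $u$ by $u^\dagger$ gives $\langle u^\dagger\mathcal D_tu\rangle=-K\langle|\mathcal Du|^2\rangle+\Phi$, where

$$
\begin{aligned}
\Phi&=iK\nabla\!\cdot\!j+\langle u^\dagger F\rangle\\
&=iK\nabla\!\cdot\!j+2ikA\!\cdot\!j+(2nTK+2k\bar Y+4ikT)L|v|^2 .
\end{aligned}
$$

The real part of $\langle u^\dagger\mathcal D_tu\rangle$ vanishes, so $K_1\langle|\mathcal Du|^2\rangle=\operatorname{Re}\Phi$. The imaginary part then yields

$$
b\langle|\mathcal Du|^2\rangle-\langle\omega(u,\mathcal D_tu)\rangle=\operatorname{Re}[(B+i)\Phi].
$$

In the same way, $D\langle(\nabla\theta)^2\rangle=\langle\theta F_0\rangle=-2\operatorname{Re}(cY)L|v|^2$, and hence

$$
\langle\vartheta^2\rangle=\Big[4T-4\operatorname{Im}Y-\frac2D\operatorname{Re}(cY)\Big]L|v|^2 .
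$$

Collecting terms,

$$
\langle\mathcal N_0\rangle=D\nabla\!\cdot\!j+2aA\!\cdot\!j+a\langle\vartheta^2\rangle+\operatorname{Re}[(B+i)\Phi]-2nbTL|v|^2 .
$$

The last term cancels against part of $\Phi$, since $\operatorname{Re}[(B+i)K]=b$. The coefficients of $\nabla\!\cdot\!A$, $A^2$ and $|v|^2$ are the flows of $D$, $a$ and $b$ in Eqs. (4).

Next we consider the drift of the orientation. With $\Pi=\langle\nabla\theta\!\cdot\!\mathcal Du\rangle$, Eqs. (S3) and (S4) give

$$
\langle\mathcal N\rangle=nTL\,(v_t-K\mathcal D\!\cdot\!v-2kA\!\cdot\!v)+4nTL\hat\kappa\,(iK-k)A\!\cdot\!v+2k\Pi .
$$

The equation of motion of $\theta u$ fixes $\Pi$:

$$
\begin{aligned}
\Sigma\Pi&=(D-K)YL\,\mathcal D\!\cdot\!v+\langle uF_0\rangle+\langle\theta F\rangle\\
&=YL\big[(D-K)\mathcal D\!\cdot\!v+2(a-k)A\!\cdot\!v\big]-2iTLG+2iTL\hat\kappa\bar c\,A\!\cdot\!v .
\end{aligned}
$$

The total coefficient of $v_t$ in the corrected Eq. (2b) is thus

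$$
Z=1-nTL-4ikTL/\Sigma .
$$

Dividing by $Z$ amounts to setting $v_t=K\mathcal D\!\cdot\!v+2kA\!\cdot\!v$ in $\langle\mathcal N\rangle$, which turns $G$ into the square bracket above. The coefficients of $\mathcal D\!\cdot\!v$ and $2A\!\cdot\!v$ are the flows of $K$ and $k$.

Finally we renormalize the noise, for which the background can be taken uniform. Total derivatives do not contribute at zero frequency and wave vector. Up to such terms and constants, Itô's formula gives

$$
D(\nabla\theta)^2\simeq\theta\xi_0,\qquad K_1|\nabla u|^2\simeq\operatorname{Re}u^\dagger\xi,\qquad\Sigma\,\nabla\theta\!\cdot\!\nabla u\simeq\theta\xi+u\xi_0 .
$$

Using also $\omega(u,\partial_tu)\simeq-K_2|\nabla u|^2+\operatorname{Im}u^\dagger\xi$, we find

$$
\mathcal N_0\simeq\frac aD\theta\xi_0+B\operatorname{Re}u^\dagger\xi-\operatorname{Im}u^\dagger\xi,\qquad
\mathcal N\simeq\frac{2k}\Sigma(\theta\xi+u\xi_0).
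$$

The terms in each expression are uncorrelated white noises. They increase $DS$ by $[a^2S^2/D+2p(1+B^2)K_1T^2]L$, and $K_1T$ by $4|k/\Sigma|^2(K_1+D)STL$. Division by $Z$ further multiplies $K_1T$ by

$$
|Z|^{-2}=1+2nTL-8TL\operatorname{Im}(k/\Sigma).
$$

This completes the derivation of Eqs. (4).

Four subspaces must be invariant on physical grounds, and Eqs. (4) preserve each of them:

1. For $k=0$, the orientation is autonomous, and $\partial_lT=-\varepsilon T+2nT^2$ is the $\mathbb{CP}^{n-1}$ flow.
2. For $K=D=1$, $a=b=0$ and $k=iT/S$, we recover the equilibrium flow of the squashed sphere [20]: $\partial_lS=-\varepsilon S+2pT^2$ and $\partial_lT=-\varepsilon T+2nT^2-2T^3/S$.
3. The subspace $a=b=0$, $k=iK$, $S=T$ contains the thermal line $w_u=w_D$. There $Y=iT$, and $\partial_lT=-\varepsilon T+2pT^2$ for all $K$ and $D$, which is the static $O(2n)$ flow [14].
4. For $k=a$, neither $a$ nor $k$ is renormalized, as Galilean invariance requires.

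### D. Fixed Points of the RG Flow

The subspace $K=D=1$ is invariant and contains the bare model at $w_D=0$. On it we write

$$
\begin{gathered}
k=-h+i\kappa,\qquad s=S/T,\qquad e=a+h,\qquad m=b\kappa-e,\\
J=(1+b^2)e-2m,\qquad E=(2n+\tfrac12)\kappa+\tfrac12eb .
\end{gathered}
$$

A prime denotes $d/d\tau$, where $d\tau=T\,dl$. Equations (4) reduce to

$$
\begin{aligned}
a'&=4p\kappa m,\\
b'&=s[\kappa(m+h)+bhe]+J,\\
k'&=2in\kappa+\tfrac s2k^2(a-k)-k\big(E-\tfrac{3i}2m\big),\\
s'&=(a^2-2|k|^2)s^2+2p(1+b^2)-(2n-4\kappa)s,
\end{aligned} \tag{S5}
$$

together with $\partial_l\ln T=-\varepsilon+T(2|k|^2s+2n-4\kappa)$. In components, the equation for $k$ reads

$$
\begin{aligned}
h'&=\tfrac s2[(\kappa^2-h^2)e+2h\kappa^2]-hE+\tfrac32\kappa m,\\
\kappa'&=\tfrac s2\kappa(\kappa^2-h^2-2he)+2n\kappa-\kappa E-\tfrac32hm .
\end{aligned} \tag{S6}
$$

*Classification.* Consider a fixed point with $0<s<\infty$. If $\kappa=0$, then $\kappa'=0$ requires $he=0$. When $h=0$, the condition $b'=(3+b^2)e=0$ also gives $e=0$. Hence $k=a$, and the remaining equations give Eq. (8).

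If $\kappa\ne0$, then $m=0$, and $b'=\kappa(1+b^2)(b+sh)=0$ gives $sk=b+iX$ with $X=s\kappa$. Put $V=4ns/(b^2+X^2)$. The imaginary and real parts of $k'/(\kappa k)=0$ are

$$
b\,(V+X-1)=0,\qquad X(V+1)=4n+1 .
$$

For $b\neq0$ they imply $(X-1)^2=-4n$, which is impossible. For $b=0$, combining them with $s'=0$ gives $(X-1)(3X+4p)=0$. The negative root has $s<0$, and $X=1$ is Model A.

*Model A.* We linearize about $s=\kappa=1$, $a=b=h=0$. The variables that are odd under complex conjugation of $\psi$ obey

$$
b'=b+h-2m,\qquad h'=\tfrac12b+m-(2n-\tfrac12)h,\qquad(m-h)'=-4n(m-h).
$$

On the invariant plane $m=h$,

$$
\begin{pmatrix}b\\h\end{pmatrix}'=\begin{pmatrix}1&-1\\ \tfrac12&\tfrac32-2n\end{pmatrix}\begin{pmatrix}b\\h\end{pmatrix}.
$$

The determinant is $-2p<0$, so the eigenvalues

$$
\lambda_\pm=\tfrac14\Big(5-4n\pm\sqrt{16n^2-8n-7}\Big)
$$

have opposite signs. The even variables obey $\delta s'=-2n\,\delta s$ and $\delta\kappa'=\tfrac12\delta s-(2n-\tfrac12)\delta\kappa$. Transverse to the subspace $K=D$, Eqs. (4) give

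$$
(K-D)'=-(K-D)-2p\operatorname{Re}(K-D).
$$

Apart from the temperature and the unit of time, the full spectrum is therefore

$$
\lambda_+,\quad\lambda_-,\quad-4n,\quad-2n,\quad-(2n-\tfrac12),\quad-(2n-1),\quad-1,
$$

in units of $T=\varepsilon/2p$. This proves Eq. (5).

The direction $w_u=w_D$ is the eigenvector with eigenvalue $-1$. The direction $w_D=0$ has $b=w_u$ and $m=h=0$. It lies in the plane above and is not an eigenvector, so it overlaps with the unstable mode. The relevant scaling field is thus proportional to $w_u-w_D$.

*Galilean family.* About the points (8), the linearization is block triangular. The couplings $a$ and $b$ are tangent to the family, and $s$ has eigenvalue $-2(\gamma+n)$. The other blocks are

$$
(K-D)'=-\tfrac12(\gamma-ab-3ia)(K-D),
$$

$$
\begin{pmatrix}\kappa\\e\end{pmatrix}'=\frac12\begin{pmatrix}4n+3ab-\gamma&-3a\\(4n+1)a&ab-\gamma\end{pmatrix}\begin{pmatrix}\kappa\\e\end{pmatrix}.
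$$

If $\gamma>\max(ab,4n+3ab)$, then $K-D$ decays, and the matrix has negative trace and positive determinant. All transverse directions within the critical surface are then stable.

*Roughening points.* At $T=0$, the couplings $a$ and $D$ do not flow, and

$$
\partial_lS=-\varepsilon S+\frac{a^2S^2}{D^2},\qquad
\partial_lK=\frac{2Sk^2(D-K)}{\Sigma^2},\qquad
\partial_l\frac1k=-\frac{2S(a-k)}{\Sigma^2}.
$$

Consider the critical surface near $k=T=0$, $S=\varepsilon D^2/a^2$, with $a>0$ and $K$ close to $D$. Put $\delta=(1+|b|)T$. By Eqs. (4), a nonzero $T$ changes the flows of $a$, $D$, $K$, $\ln k$ and $\ln S$ by $O(\delta)$, while

$$
\partial_l\ln\delta=-\varepsilon+O(S|k|)+O(\delta).
$$

Suppose that $\delta\ll\varepsilon$ and that $-1/k$ is large with a small argument. Then $\delta$ decays exponentially and $-1/k$ grows linearly in $l$. The integrals of $\delta$ and $S|k|^2$ over $l$ are small, so the other couplings change little and these conditions persist. The roughening points therefore attract an open subset of the critical surface. The coupling $b$ can grow as a power of $l$, but it enters the other flows only through $bT$.

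### E. The Critical Trajectory

We now prove Eq. (6) for $|w_u|\ge2$. Complex conjugation reverses $a$, $b$ and $h$, so we take $w_u>0$. Define

$$
N=b-a-m=h+b(1-\kappa),\qquad\Delta=N-m+abh,
$$

and the region

$$
\mathcal R=\{a\ge2,\ \ s>0,\ \ h\ge0,\ \ m\ge0,\ \ N\ge0,\ \ \Delta\ge0,\ \ \kappa\le\tfrac43\}.
$$

The bare point has $a=b=w_u$, $\kappa=1$ and $h=m=N=\Delta=0$, so it lies in $\mathcal R$. Throughout $\mathcal R$,

$$
b\ge a\ge2,\qquad m<b\kappa,\qquad 2\le e\le b\kappa,\qquad\kappa-1\le h/b,\qquad J\ge\tfrac12eb^2 .
$$

The last bound follows from $2m<8b/3<2+b^2$.

*Step 1: $\mathcal R$ is invariant.* Equations (S5) and (S6) imply

$$
\begin{aligned}
m'&=m\big[\tfrac s2(3\kappa^2-h^2)-(4n+\tfrac12)\kappa-\tfrac32bh\big]+2n\kappa N+\tfrac12(b\kappa+h)(\kappa+eb),\\
N'&=s\big[h(\kappa+eb)-\tfrac m2(3\kappa^2-2\kappa-h^2)\big]-2n\kappa N\\
&\quad+\tfrac12(b\kappa-h)(\kappa+eb)+\tfrac32m(\kappa+bh)+(1-\kappa)J .
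\end{aligned}
$$

In $\mathcal R$ we have $a'\ge0$, and $s'>0$ at $s=0$. The flow points strictly inward on each remaining face:

- At $h=0$, $h'=\tfrac12s\kappa^2a+\tfrac32\kappa m>0$.

- At $m=0$, the expression above gives $m'>0$.

- At $\kappa=\tfrac43$, we have $h\ge b/3\ge\tfrac23$. Then $h^2+2he\ge4>\kappa^2$ and $E>2n$, so $\kappa'<0$.

- At $N=0$, we have $\kappa-1=h/b\le\tfrac13$ and $m\le abh$. The coefficient of $s$ in $N'$ is
$$
heb+a\kappa h/b-\tfrac m2(\kappa^2-h^2)\ge abh(1-\tfrac12\kappa^2)\ge0 .
$$
Since $J\le b(\kappa+eb)$, the other terms sum to at least $(\kappa+eb)(b/2-h)>0$.

- At $\Delta=0$, we have $\Delta'=s\Delta_1+\Delta_0$, with
$$
\begin{aligned}
\Delta_1&=h(\kappa+eb)-m(3\kappa^2-\kappa-h^2)+a\kappa h(m+h)+\tfrac{ab}2[(\kappa^2+h^2)e+2h\kappa^2],\\
\Delta_0&=(2n-\tfrac12)\kappa abh-h(\kappa+eb)-\tfrac12ab^2he+(1-\kappa+ah)J\\
&\quad+m\big(2\kappa+3bh+4p\kappa bh+\tfrac32ab\kappa\big).
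\end{aligned}
$$
The bounds $3\kappa-1\le2+3h/b\le\tfrac12a^2+ah$ and $m<b\kappa$ give
$$
\Delta_1\ge b\kappa^2(\tfrac12a^2+ah)-m\kappa(3\kappa-1)>0 .
$$
The bound $1-\kappa+ah\ge h(a-1/b)$ gives
$$
\Delta_0\ge\kappa h\big[(2n-\tfrac12)ab-1\big]+he\big[a+\tfrac12ab^2-2b-\tfrac1b\big]+mh(3b-2a)\ge0 .
$$

*Step 2: $k\to0$.* Since $b'\ge J\ge b^2$, the solution exists only up to a finite time $\tau_*$. For $\tau>0$, the quantity $W=-\operatorname{Re}(1/k)=h/|k|^2$ is positive and obeys

$$
W'=\frac{se}2+W\Big(E-\frac{4n\kappa^2}{|k|^2}\Big)+\frac{3m\kappa}{2|k|^2}.
$$

Hence $\hat W=W\exp(4n\tau)$ satisfies

$$
\hat W'\ge\tfrac e2\,(s+b\hat W). \tag{S7}
$$

In particular, $|k|\le1/W$ is bounded near $\tau_*$.

We claim that $\int^{\tau_*}e(s+b)\,d\tau=\infty$. Otherwise, the bound

$$
(\ln b)'\le s(\kappa^2+he)+e(b+1/b) \tag{S8}
$$

would keep $b$, and hence $a$, bounded. Then $[\ln(1+s)]'\le C(1+s)$ would keep $s$ bounded, and the solution would extend beyond $\tau_*$. Here and below, $C$ denotes a positive constant. The claim and Eq. (S7) give $W\to\infty$, so $k\to0$.

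*Step 3: $a$ converges.* By Eq. (S7),

$$
0\le a'\le4pb/W^2\le C\hat W'/\hat W^3 ,
$$

which is integrable near $\tau_*$. Thus $a$ increases to a finite limit $a_*$. It follows that $e\to a_*$ and $\int^{\tau_*}(s+b)\,d\tau=\infty$.

*Step 4: $\sigma=s/b\to\infty$.* If $b$ stays bounded, then $s$ is unbounded. Since $s'>0$ for large $s$ near $\tau_*$, we get $\sigma\to\infty$. If instead $b\to\infty$, Eqs. (S5) and (S8) give

$$
\sigma'/b\ge[a_*^2-o(1)]\sigma^2-[a_*+o(1)]\sigma+2\ge C(1+\sigma)^2 .
$$

Then $[\ln(1+\sigma)]'\ge C(s+b)$, and again $\sigma\to\infty$. Hence both $T/S$ and $bT/S$ tend to zero.

*Step 5: tuning to criticality.* The variables $\hat S=S\exp(\varepsilon l)$ and $\hat T=T\exp(\varepsilon l)$ obey the $\varepsilon=0$ flow in the time

$$
\ell=\frac{1-\exp(-\varepsilon l)}{\varepsilon}<\frac1\varepsilon .
$$

We have $(\ln\hat S)'\ge a^2s$, so $\hat S$ diverges as $\tau\to\tau_*$. Moreover,

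$$
\frac{d}{d\ell}\frac1{\hat S}=-a^2-\frac{2p(1+b^2)}{s^2}\to-a_*^2 .
$$

The divergence therefore occurs at a finite $\ell_*$, with

$$
\hat S\simeq\frac1{a_*^2(\ell_*-\ell)} . \tag{S9}
$$

By homogeneity, $\ell_*$ is inversely proportional to the bare $T$. We define $T_c$ by $\ell_*=1/\varepsilon$. Below $T_c$ the divergence is never reached, and $S,T\to0$. At $T_c$, Eq. (S9) gives $S\to\varepsilon/a_*^2$, which proves Eq. (6).

Along the critical trajectory, $a$ and $k$ are bounded, while $S$, $T$ and $bT$ are $O(\varepsilon)$. The loop expansion thus remains controlled. At large $l$, the product $bT$ decays exponentially and $-1/k\simeq\varepsilon l/2a_*$, so the trajectory enters the open basin found in Sec. II D.

### F. Scaling Exponents

Averaging Eq. (S1) with Eqs. (S4) multiplies $\zeta$ by $1-\tfrac12(S+2pT)L$ and multiplies $Q$ by $1-2nTL$. Therefore

$$
|\langle\zeta\rangle|\propto\exp\Big[-\frac12\int_0^\infty(S+2pT)\,dl\Big],\qquad
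|Q|\propto\exp\Big[-2n\int_0^\infty T\,dl\Big]. \tag{S10}
$$

At a fixed point, the first factor gives $d-2+\eta'=S+2pT$. The diffusion constants tend to finite limits, so $z=2$. Homogeneity of Eqs. (4) gives the overall noise scale the eigenvalue $\varepsilon$, so $\nu=1/\varepsilon$.

For the roughening transition, $\int S\,dl=\int\hat S\,d\ell$. By Eq. (S9), this integral diverges as $-a_*^{-2}\ln(T_c-T)$, which gives $\beta=1/(2a_*^2)$. In contrast, $\int T\,dl\le\tau_*$ is finite up to and including $T_c$. The second factor in Eq. (S10) is therefore at least $\exp(-2n\tau_*)$, and $Q$ remains nonzero at the critical point.

## III. Large Number of Vector Components

In this section, we extend Eq. (6) to $0<w_u<2$ for large but finite $n$. It suffices to show that the trajectory enters $\mathcal R$.

In the time $2n\tau$, Eqs. (S5) are a smooth $O(1/n)$ perturbation of

$$
\dot a=2\kappa m,\qquad\dot h=-\kappa h,\qquad\dot\kappa=\kappa(1-\kappa),\qquad\dot s=1+b^2-s,\qquad\dot b=0 .
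$$

This system has a curve of equilibria, $a=b$, $h=0$, $\kappa=1$, $s=1+b^2$, with transverse eigenvalues $-2,-1,-1,-1$. The curve is precisely the bare family (3) at $w_D=0$.

We apply Fenichel's theorem [21] to the segment $|b|\le4$. The theorem states that a compact, normally attracting manifold of equilibria persists under a small smooth perturbation as a locally invariant manifold. This manifold and its stable fibers depend smoothly on the perturbation, to any finite order. Each nearby orbit approaches exponentially the orbit through the base point of its fiber.

Model A is an exact fixed point at $b=0$, so the corrections vanish there. The flow on the perturbed curve is therefore

$$
b'=b\,[1+b^2+O(1/n)],
$$

and the base point of the bare model is $b=w_u[1+O(1/n)]$. Both estimates are uniform. For large $n$, every orbit with $0<w_u<2$ thus reaches $b=3$. The time $\tau$ that this takes is bounded below, so the orbit is by then exponentially close in $n$ to the curve.

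Expanding Eqs. (S5) and (S6) on the curve gives

$$
\kappa=1+O(n^{-2}),\qquad h,\ m,\ N=\frac{b(1+b^2)}{4n}+O(n^{-2}),\qquad\Delta=b^2h+O(n^{-2}).
$$

At $b=3$, all the inequalities defining $\mathcal R$ hold strictly once $n$ exceeds a constant $n_0$ independent of $w_u$. The argument of Sec. II E then applies, which establishes Eqs. (6) and (7) for every $w_u\ne0$ and $n\ge n_0$.
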